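\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OK}{\mathcal O_{\K}}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bF}{\mathbf F}
\newcommand{\ff}{\mathbf f}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Counting linear spaces over number fields]{Counting linear spaces over number fields: \\ a short proof}
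\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Brandes's asymptotic formula for linear spaces on a complete intersection over a number field, under the original condition on the number of variables. Weyl differencing is performed with Gaussian weights, for which one change of variables replaces both the usual lattice point problem and Davenport's shrinking lemma. The argument uses a single family of major arcs, and it needs no estimates for ideals, complete sums or oscillatory integrals.
\end{abstract}

\maketitle

\section{Introduction}

Birch's theorem on forms in many variables \cite{Bir} has been the starting point for a long line of generalisations. Skinner \cite{Sk} carried it over to number fields with no increase in the number of variables. Frei and Madritsch \cite{FM} extended his work to forms of differing degrees and repaired his treatment of the singular integral. Brandes \cite{Br17}, building on her work over $\Q$ in \cite{Br14}, passed from points to linear spaces. The proof of this last result takes over most of its main steps from the earlier papers. Here we prove it from first principles, by a shorter route.

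Fix a number field $\K$ of degree $n$ and a $\Z$-basis of its ring of integers $\OK$. For $x\in\OK^s$, let $|x|$ be the largest absolute value of a coordinate of $x$ in this basis. Let $F^{(1)},\dots,F^{(R)}$ be forms of degree $d$ in $s$ variables over $\K$. We write $N_m(P)$ for the number of $x_1,\dots,x_m\in\OK^s$ with $|x_i|\le P$ such that
\[
F^{(\rho)}(t_1x_1+\dots+t_mx_m)=0\qquad(1\le\rho\le R)
\]
as polynomials in $t_1,\dots,t_m$. Put $r=\binom{d-1+m}{d}$, and let $\sing^*\bF\subseteq\A^s$ be the variety on which the Jacobian matrix of the forms has rank less than $R$.

\begin{thm}[Brandes {\cite[Theorem~1.1]{Br17}}]\label{thm:main}
Let $m\ge1$ and $d\ge2$, and assume that
\begin{equation}\label{eq:hyp}
s-\dim\sing^*\bF>2^{d-1}(d-1)Rr(R+1).
\end{equation}
Then there are $c\ge0$ and $\delta>0$ such that
\[
N_m(P)=c\,(P^n)^{ms-Rrd}+O\big((P^n)^{ms-Rrd-\delta}\big).
\]
The constant $c$ is an absolutely convergent product of local densities.
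\end{thm}

The arXiv version of \cite{Br17} prints the exponent as $ms-rd$ in the statement and as $ms-Rrd$ in the proof. The formula with the former exponent follows from the one above, with $c=0$ if $R>1$. The case $m=1$ is the asymptotic formula of Birch and Skinner for our box. For a single form over $\Q$ and a smoothly weighted count, Diao and Wurzinger \cite{DW} have recently reduced the number of variables by using Deligne's estimates, but they do not treat systems or number fields.

The general plan of our proof is Birch's, as are the dimension count in Lemma~\ref{l:geom} and the use of minors in Lemma~\ref{l:weyl}. The idea of treating each monomial in $t_1,\dots,t_m$ separately is due to Brandes \cite{Br14}. The simplification has three sources.

The first concerns Weyl's inequality. Traditionally one differences, bounds the resulting linear sums, converts these bounds into a lattice point count by the box principle, and then applies Davenport's shrinking lemma \cite[Lemma~12.6]{Dav}. Davenport proved that lemma with successive minima. The shortest proof known to us is Bernert's \cite{Ber}, which bounds the rank of a set of integer vectors and sorts them into residue classes modulo a prime. We never form the counting problem. Instead, Lemma~\ref{l:shear} shrinks the exponential sum itself, by one substitution in its square, and this step fits inside the differencing induction. We have not seen this argument elsewhere, although its tools are familiar. Gaussian weights were used for quadratic exponential sums by G\"otze \cite{Go}, the bounds \eqref{eq:shift} and \eqref{eq:decay} are of the kind used by Banaszczyk \cite{Ba}, and Regev and Stephens-Davidowitz \cite{RS} obtain inequalities for Gaussian sums by changing variables in two copies of a lattice.

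Secondly, we let $\OK$ act on a real torus by integer matrices. The action preserves measure, which gives the volume of the major arcs at once. Embeddings, denominator ideals and the estimates of \cite[Lemma~5]{Sk} are not needed, and neither is a second, enlarged family of major arcs.

Thirdly, the singular series and the singular integral converge together, as a consequence of the integrated minor arc bound. This replaces the two pointwise estimates in \cite[\S4]{Br17}. Choosing an auxiliary value of $P$ for such a purpose is a device found in \cite[\S8]{BHB}, and Diao and Wurzinger \cite[\S4.2]{DW} deduce the convergence of their singular series from a minor arc integral. We apply that idea to both factors at once.

Apart from standard tools such as Poisson summation, we quote only two textbook facts about dimension, which are stated in the proof of Lemma~\ref{l:geom}. The criteria for $c>0$ in \cite{Br17} require further local arguments, which we do not revisit.

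\section{Notation and Setting}\label{s:not}

We identify $\OK$ with $\Z^n$ through the chosen basis. For real vectors, $x\cdot y$ is the standard scalar product, $|x|$ is the maximum norm, and $\|x\|$ is the distance in this norm to the nearest integer vector. We put $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Note that $|xy|\ll|x||y|$ for $x,y\in\OK$.

For $q\in\OK$ and $\alpha\in\R^n$, define $q*\alpha\in\R^n$ by
\[
(q*\alpha)\cdot y=\alpha\cdot(qy)\qquad(y\in\OK).
\]
The map $\alpha\mapsto q*\alpha$ is given by an integer matrix with entries $O(|q|)$ and determinant $\Nm q$. Thus $\R^n$ and $\T^n$ become $\OK$-modules, as do their powers, and $\|q*\alpha\|\ll|q|\,\|\alpha\|$. If $q\ne0$, the map is a surjective endomorphism of $\T^n$, so it preserves measure. In this case $0<|\Nm q|\ll|q|^n$, and multiplication by the adjugate matrix shows that for $\gamma\in\T^n$ and $\beta\in\R^n$ one has
\begin{equation}\label{eq:adj}
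q*\gamma=0\ \Longrightarrow\ (\Nm q)\gamma=0,
\qquad\text{and}\qquad
|\beta|\ll|q|^{n-1}|q*\beta|.
\end{equation}

After clearing denominators, we may assume that the $F^{(\rho)}$ have coefficients in $\OK$. Let $J$ be the set of the $r$ non-decreasing $d$-tuples with entries in $\{1,\dots,m\}$, and expand
\begin{equation}\label{eq:expand}
F^{(\rho)}(t_1x_1+\dots+t_mx_m)=\sum_{j\in J}t_{j_1}\cdots t_{j_d}\,F_j^{(\rho)}(x_1,\dots,x_m).
\end{equation}
Set $M=mns$ and $D=nRr$. The coordinates of the $F_j^{(\rho)}$ form a map $\ff:\Z^M\to\Z^D$ whose components are integral forms of degree $d$. By orthogonality,
\[
N_m(P)=\int_{\T^D}T_P(\alpha)\D\alpha,
\qquad\text{where}\quad
T_P(\alpha)=\sum_{x\in\Z^M,\ |x|\le P}e(\alpha\cdot\ff(x)).
\]
We write $\alpha=(\alpha_j)_{j\in J}$ and $\alpha_j=(\alpha_j^{(1)},\dots,\alpha_j^{(R)})$, where $\alpha_j^{(\rho)}\in\T^n$ is the coefficient of $F_j^{(\rho)}$. When convenient, we represent $\alpha$ by a real vector.

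Let $\Delta_hg(x)=g(x+h)-g(x)$. If $g$ is a polynomial of degree at most $d$, then $\Delta_{h_1}\cdots\Delta_{h_d}g$ is a symmetric $d$-linear form in $h_1,\dots,h_d$ which depends only on the terms of $g$ of degree $d$. We call it the \emph{polarisation} of $g$. Let $\Phi^{(\rho)}$ be the polarisation of $F^{(\rho)}$, and put
\[
b_{i\rho}(\cH)=\Phi^{(\rho)}(h_1,\dots,h_{d-1},e_i),\qquad \cH=(h_1,\dots,h_{d-1}),
\]
where $e_1,\dots,e_s$ is the standard basis of $\K^s$. These are forms of degree $d-1$ over $\OK$, and $b_{i\rho}(x,\dots,x)=(d-1)!\,\partial_iF^{(\rho)}(x)$.

Finally, put
\[
\sigma=s-\dim\sing^*\bF,\qquad \kappa=\frac{n\sigma}{2^{d-1}(d-1)R},\qquad \lambda=nr(R+1).
\]
The hypothesis \eqref{eq:hyp} says precisely that $\kappa>\lambda$. The parameter $P$ is a sufficiently large real number, and estimates containing $\eps$ hold for each $\eps>0$. Implied constants may depend on $\eps$, $m$, the forms, and $\K$ with its basis. Sums with no stated range run over all integer vectors.

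\section{Exponential Sums}\label{s:exp}

For $A>0$ and $x\in\R^k$ let $w_A(x)=A^{-k}\exp(-\pi\,x\cdot x/A^2)$, where $k$ is always the length of the argument. For $u,\xi\in\R^k$, Poisson summation gives
\[
\sum_xw_A(x-u)e(x\cdot\xi)=\sum_ae\big(u\cdot(\xi-a)\big)\exp\big(-\pi A^2(\xi-a)\cdot(\xi-a)\big).
\]
Denote the value at $u=0$ by $\vartheta_A(\xi)$. The right-hand side shows that $\vartheta_A(\xi)$ is positive, even in $\xi$ and decreasing in $A$, and that
\begin{equation}\label{eq:shift}
\Big|\sum_xw_A(x-u)e(x\cdot\xi)\Big|\le\vartheta_A(\xi).
\end{equation}
Splitting off half of the exponent in each term, we also find that
\begin{equation}\label{eq:decay}
\vartheta_A(\xi)\ll\exp(-A^2\|\xi\|^2)\qquad(A\ge1).
\end{equation}
In particular, $\sum_xw_A(x)\ll1$ for $A\ge1$. Clearly $w_A\ll w_{A'}$ when $A\le A'\le\sqrt2A$. Lastly, completing the square gives
\begin{equation}\label{eq:square}
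w_A(z-Zy)\,w_B(y)=w_W(z)\,w_U(y-\mu z),
\end{equation}
where $W=(A^2+Z^2B^2)^{1/2}$, $U=AB/W$ and $\mu=ZB^2/W^2$.

In the next two lemmas the implied constants depend only on $k$ and $d$.

\begin{lem}\label{l:shear}
Let $L$ be a real symmetric $k\times k$ matrix, let $Z$ be a positive integer, and suppose that $0<A\le ZB$. Then
\[
\sum_xw_A(x)\vartheta_B(Lx)\ll\sum_xw_{A/Z}(x)\vartheta_{ZB}(Lx).
\]
\end{lem}

\begin{proof}
Call the left-hand side $G(A,B)$. It is positive and equals $\sum_{x,y}w_A(x)w_B(y)e(y\cdot Lx)$, so $G(A,B)=G(B,A)$ and
\[
G(A,B)^2=\sum_{x,y,x',y'}w_A(x)w_B(y)w_A(x')w_B(y')\,e(y\cdot Lx-y'\cdot Lx').
\]
Replace $x$ and $x'$ by the new variables
\[
z=x+Zy',\qquad z'=x'+Zy.
\]
Since $L$ is symmetric, the phase becomes $y\cdot Lz-y'\cdot Lz'$. By \eqref{eq:square}, the weight becomes $w_W(z)w_U(y'-\mu z)w_W(z')w_U(y-\mu z')$. Summing over $y$ and $y'$ with \eqref{eq:shift}, we obtain
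\[
G(A,B)^2\le\sum_{z,z'}w_W(z)w_W(z')\vartheta_U(Lz)\vartheta_U(Lz')=G(W,U)^2.
\]
Hence $G(A,B)\le G(U,W)$. As $ZB\le W\le\sqrt2ZB$, we have $\vartheta_W\le\vartheta_{ZB}$ and $w_U\ll w_{A/Z}$, and the lemma follows.
\end{proof}

\begin{lem}\label{l:diff}
Let $g$ be a real polynomial in $k$ variables of degree at most $d$, where $d\ge1$, and let $\Psi$ be its polarisation. Let $P\ge2^d$, let $Z\ge2$ be an integer, and put $H=\sqrt2P/Z$ and $B=P^d/H^{d-1}$. Then for all $u\in\R^k$ one has
\[
\Big|\sum_xw_P(x-u)e(g(x))\Big|^{2^{d-1}}
\ll\sum_{h_1,\dots,h_d}w_H(h_1)\cdots w_H(h_{d-1})w_B(h_d)\,e(\Psi(h_1,\dots,h_d)).
\]
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=1$ being \eqref{eq:shift}. Let $d\ge2$, and write $E$ for the sum on the left. The identity \eqref{eq:square}, with both widths equal to $P$ and with $1$ in place of $Z$, gives
\[
|E|^2=\sum_{h_1}w_{\sqrt2P}(h_1)\sum_xw_{P/\sqrt2}(x-u+h_1/2)\,e(\Delta_{h_1}g(x)).
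\]
Raise this to the power $2^{d-2}$, use H\"older's inequality, and apply the induction hypothesis to $\Delta_{h_1}g$ with $P/\sqrt2$ in place of $P$ and the same $Z$. Since $B=P(Z/\sqrt2)^{d-1}$, the new values of $H$ and $B$ are $H/\sqrt2$ and $B/Z$. Thus
\[
|E|^{2^{d-1}}\ll\sum_{h_2,\dots,h_{d-1}}w_{H/\sqrt2}(h_2)\cdots w_{H/\sqrt2}(h_{d-1})\sum_{h_1}w_{\sqrt2P}(h_1)\vartheta_{B/Z}(Lh_1),
\]
where $L=L(h_2,\dots,h_{d-1})$ is the symmetric matrix with $h_d\cdot Lh_1=\Psi(h_1,\dots,h_d)$. As $\sqrt2P\le B$, Lemma~\ref{l:shear} bounds the inner sum by a constant times $\sum_{h_1}w_H(h_1)\vartheta_B(Lh_1)$. All terms are positive and $w_{H/\sqrt2}\ll w_H$, so the induction is complete.
\end{proof}

We call $\cH$ \emph{singular} if the $s\times R$ matrix $(b_{i\rho}(\cH))$ has rank less than $R$.

\begin{lem}\label{l:geom}
For $Y\ge1$, the number of singular $\cH\in\OK^{(d-1)s}$ with $|\cH|\le Y$ is $O(Y^{n(d-1)s-n\sigma})$.
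\end{lem}

\begin{proof}
The singular $\cH$ form a cone $V\subseteq\A^{(d-1)s}$, so each irreducible component of $V$ over $\overline\K$ contains the origin. The diagonal $h_1=\dots=h_{d-1}$ has dimension $s$ and meets $V$ in a copy of $\sing^*\bF$. If two irreducible subvarieties of affine space meet, then the codimension of their intersection is at most the sum of their codimensions \cite[Proposition~I.7.1]{Ha}. Hence $\dim V\le(d-1)s-\sigma$.

By Noether normalisation over an infinite field \cite[Chapter~5, Exercise~16]{AM}, there is a linear map to $\A^{\dim V}$, defined over $\K$, whose restriction to $V$ is finite and so has fibres of bounded size. We may scale it to have coefficients in $\OK$. It then sends the points being counted to elements of $\OK^{\dim V}$ of size $O(Y)$, and there are $O(Y^{n\dim V})$ of these.
\end{proof}

We can now prove the form of Weyl's inequality that we need.

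\begin{lem}\label{l:weyl}
Let $1\le X\le P^{R(d-1)}$. Every $\alpha\in\T^D$ satisfies at least one of the following.
\begin{enumerate}[(A)]
\item One has $T_P(\alpha)\ll P^{M+\eps}X^{-\kappa}$.
\item For each $j\in J$ there is $q_j\in\OK$ with $0<|q_j|\le X$ and $\|q_j*\alpha_j\|\le XP^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (B) fails, and fix $j$ for which no $q_j$ exists. Put $\ell=\log P$ and $H_0=X^{1/(R(d-1))}\ell^{-2}$. If $H_0<1$, then (A) is trivial. Otherwise take $Z=\lfloor\sqrt2P/H_0\rfloor\ge2$, and define $H$ and $B$ as in Lemma~\ref{l:diff}. Then $1\le H\le P\le B$ and $H\asymp H_0$.

We first introduce the Gaussian weight. Let $\phi(t)=\sum_{|y|\le P}\exp(\pi y^2/P^2)e(-ty)$, the sum being over $y\in\Z$. Partial summation gives $\phi(t)\ll\min\{P,\|t\|^{-1}\}$, whence $\int_0^1|\phi(t)|\D t\ll\ell$. By orthogonality,
\[
P^{-M}T_P(\alpha)=\int_{[0,1]^M}\phi(t_1)\cdots\phi(t_M)\sum_xw_P(x)\,e(\alpha\cdot\ff(x)+t\cdot x)\D t.
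\]
As $d\ge2$, the term $t\cdot x$ does not affect the polarisation $\Psi$ of $\alpha\cdot\ff$. Therefore $|P^{-M}T_P(\alpha)|^{2^{d-1}}\ll P^\eps\Sigma$, where $\Sigma$ is the right-hand side in Lemma~\ref{l:diff}.

Each variable $h_\nu$ in $\Sigma$ consists of $m$ blocks from $\OK^s$. With the other variables fixed, the sum over $h_\nu$ is a product of $m$ values of $\vartheta_H$ or $\vartheta_B$, one for each block. These factors are positive and $O(1)$, so for an upper bound we may keep only the factor belonging to block $j_\nu$. This amounts to setting the other blocks of $h_\nu$ equal to zero. Do this for $\nu=1,\dots,d$ in turn, and write $h_\nu\in\OK^s$ for the surviving block. Differencing \eqref{eq:expand} in these directions turns its left-hand side into $t_{j_1}\cdots t_{j_d}\Phi^{(\rho)}(h_1,\dots,h_d)$, so the phase is now $\sum_\rho\alpha_j^{(\rho)}\cdot\Phi^{(\rho)}(h_1,\dots,h_d)$. On summing over $h_d$ we get
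\[
\Sigma\ll\sum_{\cH\in\OK^{(d-1)s}}w_H(\cH)\,\vartheta_B(\xi(\cH)),
\qquad
\xi_i(\cH)=\sum_{\rho=1}^Rb_{i\rho}(\cH)*\alpha_j^{(\rho)}\quad(1\le i\le s).
\]

The terms with $|\cH|>H\ell$ satisfy $w_H(\cH)\ll e^{-\ell^2}w_{\sqrt2H}(\cH)$, so they contribute $O(e^{-\ell^2})$. By Lemma~\ref{l:geom}, the singular $\cH$ with $|\cH|\le H\ell$ contribute $O(P^\eps H^{-n\sigma})$. For any remaining $\cH$, let $q$ be a non-zero $R\times R$ minor of $(b_{i\rho}(\cH))$, so that
\[
|q|\ll(H\ell)^{R(d-1)}\ll X/\ell.
\]
By Cramer's rule, each $q*\alpha_j^{(\rho)}$ is a linear combination of the $\xi_i(\cH)$ with coefficients in $\OK$ of size $O((H\ell)^{(R-1)(d-1)})$. If we had $\|\xi(\cH)\|\le\ell/B$, it would follow that
\[
\|q*\alpha_j\|\ll(H\ell)^{(R-1)(d-1)}\,\ell H^{d-1}P^{-d}\ll XP^{-d}/\ell.
\]
For large $P$ this contradicts the choice of $j$. Hence $\|\xi(\cH)\|>\ell/B$, and by \eqref{eq:decay} these terms also contribute $O(e^{-\ell^2})$. Altogether $\Sigma\ll P^\eps H^{-n\sigma}$, which gives (A).
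\end{proof}

\section{Application of the circle method}\label{s:circle}

For $X\ge1$, let $\fM_P(X)$ be the set of $\alpha\in\T^D$ that satisfy (B). Each non-zero $q\in\OK$ acts on $\T^{nR}$ preserving measure, so the condition $\|q*\alpha_j\|\le XP^{-d}$ defines a set of volume at most $(2XP^{-d})^{nR}$. There are $O(X^n)$ choices of $q$ for each of the $r$ indices $j$, and therefore
\begin{equation}\label{eq:vol}
\vol\fM_P(X)\ll X^\lambda P^{-dD}.
\end{equation}

\begin{lem}\label{l:minor}
For $1\le X\le P^{R(d-1)}$ one has
\[
P^{dD-M}\int_{\T^D\setminus\fM_P(X)}|T_P(\alpha)|\D\alpha\ll P^\eps X^{\lambda-\kappa}.
\]
\end{lem}

\begin{proof}
Put $X_i=2^iX$, and let $I$ be maximal with $X_I\le P^{R(d-1)}$. Divide the domain into the sets $\fM_P(X_{i+1})\setminus\fM_P(X_i)$ for $0\le i<I$, and the set $\T^D\setminus\fM_P(X_I)$ for $i=I$. The $i$th set has volume $O(X_i^\lambda P^{-dD})$. For $i<I$ this is \eqref{eq:vol}, and for $i=I$ it is trivial, because $R(d-1)\lambda=(d-1)(R+1)D\ge dD$. On the $i$th set we have $T_P(\alpha)\ll P^{M+\eps}X_i^{-\kappa}$ by Lemma~\ref{l:weyl}. Now sum over $i$, using $\kappa>\lambda$.
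\end{proof}

Next we parametrise the major arcs by a set that does not depend on $P$. Give $\Omega=(\Q/\Z)^D\times\R^D$ the product of counting measure and Lebesgue measure. Let $\Omega(X)$ consist of those $(\gamma,\beta)\in\Omega$ such that for each $j\in J$ there is $q_j\in\OK$ with
\[
0<|q_j|\le X,\qquad q_j*\gamma_j=0,\qquad|q_j*\beta_j|\le X.
\]
These sets increase with $X$ and exhaust $\Omega$. For $\gamma\in(\Q/\Z)^D$ of order $Q$ and $\beta\in\R^D$, define
\[
S(\gamma)=Q^{-M}\sum_{x\in(\Z/Q\Z)^M}e(\gamma\cdot\ff(x)),
\qquad
v(\beta)=\int_{[-1,1]^M}e(\beta\cdot\ff(y))\D y.
\]

\begin{lem}\label{l:major}
Let $1\le X\le P^{1/(3\lambda)}$. The map $(\gamma,\beta)\mapsto\gamma+P^{-d}\beta$ is a bijection from $\Omega(X)$ to $\fM_P(X)$ which multiplies measures by $P^{-dD}$, and
\[
\int_{\Omega(X)}\big|P^{-M}T_P(\gamma+P^{-d}\beta)-S(\gamma)v(\beta)\big|\ll P^{-1/3}.
\]
\end{lem}

\begin{proof}
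The image clearly lies in $\fM_P(X)$. Conversely, given $\alpha\in\fM_P(X)$, represent $q_j*\alpha_j$ by a real vector of size at most $XP^{-d}$, and write this vector as $P^{-d}q_j*\beta_j$. Then $\gamma=\alpha-P^{-d}\beta$ satisfies $q_j*\gamma_j=0$ for all $j$, and $(\gamma,\beta)\in\Omega(X)$.

If $(\gamma,\beta)\in\Omega(X)$, then \eqref{eq:adj} shows that $\gamma$ has order $Q\ll X^{nr}$ and that $|\beta|\ll X^n$. Since $\lambda\ge2nr$, both $Q^2$ and $Q(1+|\beta|)$ are $O(P^{1/3})$. Distinct values of $\gamma$ are thus $\gg P^{-1/3}$ apart, whereas $P^{-d}|\beta|\ll P^{-5/3}$. So the map is injective. It then multiplies measures by $P^{-dD}$, and by \eqref{eq:vol} the set $\Omega(X)$ has measure $O(X^\lambda)=O(P^{1/3})$.

Finally, split the sum $T_P(\gamma+P^{-d}\beta)$ into residue classes modulo $Q$. On each class the factor $e(\gamma\cdot\ff(x))$ is constant. What remains is, up to the factor $(P/Q)^M$, a Riemann sum of mesh $Q/P$ for $v(\beta)$, whose integrand has gradient $O(|\beta|)$. Hence
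\[
P^{-M}T_P(\gamma+P^{-d}\beta)-S(\gamma)v(\beta)\ll Q(1+|\beta|)/P\ll P^{-2/3},
\]
and it remains to integrate over $\Omega(X)$.
\end{proof}

Put $\eta=\min\{1,(\kappa-\lambda)/2\}$.

\begin{lem}\label{l:tail}
The function $S(\gamma)v(\beta)$ is integrable over $\Omega$, and for large $X$ one has
\[
\int_{\Omega\setminus\Omega(X)}|S(\gamma)v(\beta)|\ll X^{-\eta}.
\]
\end{lem}

\begin{proof}
The integral does not involve $P$, so we are free to take $P=(2X)^{3\lambda}$. By Lemma~\ref{l:major}, applied to both $X$ and $2X$, the set $\Omega(2X)\setminus\Omega(X)$ corresponds to $\fM_P(2X)\setminus\fM_P(X)$. Lemmas~\ref{l:minor} and \ref{l:major} therefore give
\[
\int_{\Omega(2X)\setminus\Omega(X)}|S(\gamma)v(\beta)|\ll P^\eps X^{\lambda-\kappa}+P^{-1/3}\ll X^{-\eta}.
\]
Summing this bound over $X,2X,4X,\dots$ proves the estimate. Integrability follows, since $S(\gamma)v(\beta)$ is bounded and $\Omega(X)$ has finite measure.
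\end{proof}

Now let $c=\int_\Omega S(\gamma)v(\beta)$ and take $X=P^{1/(3\lambda)}$. The three lemmas yield
\[
P^{dD-M}N_m(P)=\int_{\Omega(X)}S(\gamma)v(\beta)+O\big(P^{-1/3}+P^\eps X^{\lambda-\kappa}\big)=c+O(X^{-\eta}).
\]
As a limit of non-negative numbers, $c$ is non-negative. Since $M-dD=n(ms-Rrd)$, this is the asymptotic formula of Theorem~\ref{thm:main}, with $\delta=\eta/(3n\lambda)$.

\section{The local factors}\label{s:local}

It remains to identify $c$. We have $S(0)=1$, and $v$ is continuous with $v(0)>0$. Lemma~\ref{l:tail} and Fubini's theorem therefore show that
\[
\mathfrak S=\sum_{\gamma\in(\Q/\Z)^D}S(\gamma)
\qquad\text{and}\qquad
\chi_\infty=\int_{\R^D}v(\beta)\D\beta
\]
both converge absolutely, and that $c=\mathfrak S\chi_\infty$.

For a non-zero ideal $\fa\subseteq\OK$, let $\Gamma(\fa)$ be the number of $x\in(\OK/\fa)^{ms}$ at which all the $F_j^{(\rho)}$ vanish. The $\gamma$ annihilated by $\fa$ correspond, via $y\mapsto e(\gamma\cdot y)$, to the characters of $(\OK/\fa)^{Rr}$. Since $S(\gamma)$ is the mean value of the periodic function $e(\gamma\cdot\ff(x))$, orthogonality gives
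\[
\sum_{\fa*\gamma=0}S(\gamma)=(\Nm\fa)^{Rr-ms}\,\Gamma(\fa).
\]
By absolute convergence, the density
\[
\chi_\fp=\lim_{k\to\infty}(\Nm\fp)^{k(Rr-ms)}\,\Gamma(\fp^k)
\]
thus exists for every prime ideal $\fp$. A non-zero $\gamma$ is annihilated by a power of at most one prime, so $\sum_\fp|\chi_\fp-1|\le\sum_\gamma|S(\gamma)|<\infty$. The function $\Gamma$ is multiplicative by the Chinese Remainder Theorem. Enumerate the primes, take $\fa=(\fp_1\cdots\fp_t)^k$, and let first $k$ and then $t$ tend to infinity. This gives $\mathfrak S=\prod_\fp\chi_\fp$.

Finally, $v$ is the Fourier transform of the image under $\ff$ of Lebesgue measure on $[-1,1]^M$. Because $v$ is integrable, this image has a continuous density, whose value at the origin is $\chi_\infty$. In other words,
\[
\chi_\infty=\lim_{\tau\to0^+}(2\tau)^{-D}\vol\{y\in[-1,1]^M:|\ff(y)|\le\tau\}.
\]
Hence $c=\chi_\infty\prod_\fp\chi_\fp$ is an absolutely convergent product of local densities, and the proof of Theorem~\ref{thm:main} is complete.

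\end{document}
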